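\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\x}{\overline x_0}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\ha}{\mathbb{HA}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fundamental groups of reduced suspensions]{Classifying fundamental groups of reduced suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the groups $\pi_1(\Sigma X,\x)$ up to isomorphism for all spaces $X$ that are first countable at a closed basepoint. A complete invariant is given by the arrangement of the path components of $X$ around the basepoint together with one cardinal number. In particular, if $X$ is path connected, separable, and metrizable, then $\pi_1(\Sigma X,\x)$ is either trivial or isomorphic to the harmonic archipelago group. We also show that $\pi_1(\Sigma X,\x)$ is a direct limit of free groups and earring groups whenever the basepoint is closed, with no Hausdorff or countability assumption.
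\end{abstract}

\maketitle

\section{Introduction}

For a well-pointed space $(X,x_0)$, the fundamental group of the reduced suspension $\Sigma X$ is free, and its rank is found by counting path components. In general, sequences converging to $x_0$ give rise to infinite products of loops, and the group depends on the sizes of the paths in $X$ as well. The following examples illustrate this.
\begin{enumerate}
\item The reduced suspension of a convergent sequence, based at its limit, is the infinite earring.
\item Let $\Gamma=\{(0,0)\}\cup\{(x,\sin(1/x))\mid 0<x\leq 1/\pi\}$, based at $(0,0)$. Then $\Sigma\Gamma$ is homotopy equivalent to the harmonic archipelago $\ha$ \cite[Prop.~12 and the remark following it]{CHM}. Its fundamental group is the earring group modulo the normal closure of the finite words.
\item If $X$ is a shrinking wedge of countably many copies of $\Gamma$, then $\Sigma X$ is a shrinking wedge of archipelagos. Here a single null-homotopy may involve infinitely many of the archipelagos at once.
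\end{enumerate}

Brazas and Gillespie \cite{BG} proved that, for Hausdorff $X$, the group $\pi_1(\Sigma X,\x)$ is a direct limit of finitely generated free groups and earring groups, and hence is locally free. Their theorem does not say when two such limits are isomorphic. Corson and Hojka \cite{CH} call $X$ a \textit{horseshoe space} if there are a neighborhood $U$ of $x_0$ and sequences $y_n,y_n'\in U$ converging to $x_0$ such that $y_n$ and $y_n'$ are joined by a path in $X$ but not by a path in $U$. For Hausdorff spaces that are first countable at $x_0$, they classify the groups of the spaces that are \textit{not} horseshoe spaces, and they show that the group of a horseshoe space contains $\pi_1(\ha)$. The closest isomorphism theorems on the horseshoe side are those of Corson, who showed that the archipelago built from any sequence of nontrivial groups without involutions, of cardinality at most $\cont=2^{\aleph_0}$, has group $\pi_1(\ha)$ \cite{Corson2}, as does the Griffiths double cone \cite{Corson3}. In this paper, we settle the isomorphism problem for all horseshoe spaces that are first countable at a closed basepoint.

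Two invariants are needed. Given a neighborhood base $X=U_0\supseteq U_1\supseteq\cdots$ at $x_0$, whose members need not be open, let $T_n$ be the set of path components of $X$ that meet $U_n$ but not $U_{n+1}$. We call the sequence of cardinals $(|T_n|)_{n\geq0}$ a \textit{profile} of $X$. Up to regrouping, this is the invariant used in \cite{CH}. Next, call an element of $\pi_1(\Sigma X,\x)$ \textit{small} if it lies in the image of $\pi_1(\Sigma U,\x)$ for every neighborhood $U$ of $x_0$, and let $\sigma(X)$ be the number of small elements. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ and $X'$ be based spaces whose basepoints are closed and have countable neighborhood bases. Then $\pi_1(\Sigma X)\cong\pi_1(\Sigma X')$ if and only if $X$ and $X'$ have a profile in common and $\sigma(X)=\sigma(X')$.

Moreover, $\sigma(X)=1$ if $X$ is not a horseshoe space. If $X$ is a horseshoe space, then $\sigma(X)\geq\cont$, with equality when $|X|\leq\cont$.
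\end{theorem}

Thus, among separable metrizable spaces, the group records only the profile and whether or not a horseshoe is present. For instance, examples (2) and (3) have isomorphic groups.

\begin{corollary}\label{dichotomy}
Let $X$ be first countable at a closed point $x_0$, with $|X|\leq\cont$. Suppose that exactly $r<\infty$ path components of $X$ do not have $x_0$ in their closure, and let $F_r$ be free of rank $r$. Then $\pi_1(\Sigma X,\x)$ is isomorphic to $F_r\ast\pi_1(\ha)$ if $X$ is a horseshoe space and to $F_r$ otherwise.

In particular, if $X$ is path connected, separable, and metrizable, then $\pi_1(\Sigma X,\x)$ is trivial when $x_0$ has a base of path-connected neighborhoods and is isomorphic to $\pi_1(\ha)$ in every other case.
\end{corollary}

First countability cannot be dropped from these statements (Example \ref{counter}), and we do not classify the groups that arise without it. However, the first part of our argument does not use it, and gives the following strengthening of the results of \cite{BG}. The direct system is described in Theorem \ref{words}.

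\begin{theorem}\label{structure}
If $\{x_0\}$ is closed in $X$, then $\pi_1(\Sigma X,\x)$ is a direct limit of finitely generated free groups and earring groups, and is locally free. Moreover, every countable subset lies in a countable subgroup $A$ such that $A\cap H$ is a free factor of $H$ for every finitely generated $H\leq\pi_1(\Sigma X,\x)$.
\end{theorem}

Several ideas below come from earlier work. Sliding loops toward the ends of the suspension is taken from \cite{BG}. Solving infinite systems of equations by nested substitution goes back to Higman \cite{Higman}, and Hojka \cite{Hojka} used such systems to embed every countable locally free group in $\pi_1(\ha)$. Building an isomorphism by transfinite back-and-forth, with separating words inserted to prevent cancellation, is Corson's strategy \cite{Corson1,Corson2,Corson3}. Our implementation differs in that we do not match words with words. We show that subgroups closed under countably many prefixes of each word are locally free factors. This turns each step of the back-and-forth into a system of equations that makes no reference to the space.

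\section{Notation and Preliminaries}

In all that follows, $\{x_0\}$ is closed in $X$ and $G=\pi_1(\Sigma X,\x)$. Let $X_0$ be the intersection of all neighborhoods of $x_0$. A countable (possibly finite) family of points, subsets, or paths in $X$ is \textit{null} if each neighborhood of $x_0$ contains all but finitely many of its members. A point outside $X_0$ occurs only finitely often in a null family.

We write $F(Z)$ for the free group on $Z$. We use basic Bass--Serre theory \cite{Serre} and two standard facts. First, a surjection $F\to F'$ of free groups with $\operatorname{rank}F\leq\operatorname{rank}F'<\infty$ is an isomorphism (the \textit{Hopf property}). Second, a free factor of a group is a free factor of every subgroup containing it.

\subsection{Reduced suspensions}

Let $I=[0,1]$ and let $q:X\times I\to\Sigma X$ be the quotient map, which collapses $(\{x_0\}\times I)\cup(X\times\partial I)$ to $\x$. Put $\lambda_x(t)=q(x,t)$. As in \cite{BG}, a neighborhood base at $\x$ is given by the images of the sets
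\begin{equation}\label{nbhd}
(U\times I)\cup\bigcup_{x\in X}V_x\times\big([0,\eta_x)\cup(1-\eta_x,1]\big),
\end{equation}
where $U\ni x_0$ and $V_x\ni x$ are open and $0<\eta_x<1/3$. Since $x_0$ is closed, $\Sigma X\setminus\{\x\}$ is open and homeomorphic to $(X\setminus\{x_0\})\times(0,1)$. Given a map $f$ from $I$ or $I^2$ to $\Sigma X$, we write $f=(\xi,\tau)$ on the open set $O=f^{-1}(\Sigma X\setminus\{\x\})$.

\begin{remark}\label{compact}
For open $U\ni x_0$, the set $f^{-1}\big(q((X\setminus U)\times[1/3,2/3])\big)$ is a compact subset of $O$. Hence, if a countable family of sets $Q_j\subseteq\tau^{-1}[1/3,2/3]$ is locally finite in $O$, then the family of sets $\xi(Q_j)$ is null.
\end{remark}

\subsection{Words}

A \textit{word} $W=\prod_{i\in L}x_i^{\epsilon_i}$ is a null family of points $x_i$, its \textit{letters}, indexed by a countable linear order $L$ and equipped with signs $\epsilon_i=\pm1$. Choose disjoint open intervals in $I$ ordered as $L$. The loop $\lambda_W$ runs through $\lambda_{x_i}^{\epsilon_i}$ on the $i$-th interval and equals $\x$ elsewhere. Its class $[W]\in G$ does not depend on the intervals, and $W\mapsto[W]$ respects concatenation and inversion.

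\begin{remark}\label{move}
If $(\gamma_i)$ is a null family of paths with $\gamma_i(0)=x_i$, then the loops of the words $\prod\gamma_i(t)^{\epsilon_i}$, $t\in I$, form a homotopy. So letters may be moved along a null family of paths without changing $[W]$. Letters equal to $x_0$ may be deleted.
\end{remark}

We use the classical description of the earring group \cite{MM,deSmit,Eda}. For a shrinking wedge of circles indexed by a countable set $\Lambda$, the retractions onto finite subwedges embed the fundamental group in $\varprojlim F(\Phi)$, where $\Phi$ ranges over the finite subsets of $\Lambda$. The image consists of the elements given by linearly ordered words over $\Lambda^{\pm1}$ in which each letter occurs finitely often.

\subsection{The groups $E_P$}

\begin{definition}
Let $P$ be a null set of paths in $X$. Form the graph with vertex set $X$ in which each path of $P$ is an edge joining its endpoints. A \textit{$P$-class} is the vertex set of a component of this graph, provided that this set is finite and disjoint from $X_0$.

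For a finite set $\Phi$ of $P$-classes and a word $W$, define $W_\Phi\in F(\Phi)$ by deleting the letters outside $\bigcup\Phi$ and replacing each of the finitely many others by its class. Let $E_P\leq\varprojlim F(\Phi)$ be the group of all elements $(W_\Phi)_\Phi$. A word is \textit{$P$-trivial} if its image in $E_P$ is trivial.
\end{definition}

If $P\subseteq P'$, then each $P'$-class is a finite union of $P$-classes. So $P$-trivial words are $P'$-trivial, and the groups $E_P$ form a direct system with surjective bonding maps.

\begin{lemma}\label{EP}
\begin{enumerate}
\item If $\Phi$ is a finite set of $P$-classes, then $E_P=F(\Phi)\ast E_P^\Phi$, where $E_P^\Phi$ consists of the images of the words with no letters in $\bigcup\Phi$.
\item Each finitely generated $H\leq E_P$ maps injectively to some $F(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two subgroups generate, since a word has finitely many letters in $\bigcup\Phi$. An alternating product of nontrivial elements from them projects, for large $\Psi$, to an alternating product of nontrivial elements in $F(\Psi)=F(\Phi)\ast F(\Psi\setminus\Phi)$.

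(2) The ranks of the images of $H$ are bounded. Choose $\Phi$ with the largest rank. By the Hopf property, the image in $F(\Psi)$ maps isomorphically to the image in $F(\Phi)$ for all $\Psi\supseteq\Phi$.
\end{proof}

\section{Deciding when a loop in $\Sigma X$ is trivial}

\begin{lemma}\label{onto}
Every element of $G$ is of the form $[W]$.
\end{lemma}

\begin{proof}
Let $f$ be a based loop. Subdivide $O$ into a locally finite family of compact intervals, each labelled either \textit{low}, with $\tau<2/3$ on it, or \textit{high}, with $\tau>1/3$ on it. Around the points where a low interval meets a high one, choose small disjoint closed intervals $J_i\subseteq\tau^{-1}(1/3,2/3)$ forming a locally finite family in $O$. Define $\tau':O\to I$ to be $0$ on low intervals and $1$ on high intervals outside $\bigcup J_i$, and to be linear on each $J_i$.

Then $\tau'=0$ where $\tau\leq1/3$ and $\tau'=1$ where $\tau\geq2/3$. So the homotopy $q(\xi,(1-t)\tau+t\tau')$ moves no point out of a set of the form \eqref{nbhd}, and it extends continuously by $\x$ outside $O$. The resulting loop equals $\x$ outside $\bigcup J_i$. The sets $\xi(J_i)$ are null by Remark \ref{compact}, so we may simultaneously contract each $\xi|_{J_i}$ within its image. This gives a loop $\lambda_W$.
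\end{proof}

\begin{lemma}\label{suff}
If $W$ is $P$-trivial, then $[W]=1$.
\end{lemma}

\begin{proof}
Write $P=\{\gamma_1,\gamma_2,\dots\}$ and $P_k=\{\gamma_j\mid j>k\}$. Call a point \textit{$k$-loose} if it lies in no $P_k$-class. Such a point is joined to $x_0$ by a path in $X_0\cup\bigcup_{j>k}\gamma_j(I)$. Indeed, if its component in the graph of $P_k$ contains some $x\in X_0$, follow edges to $x$ and then take the path that equals $x$ on $[0,1)$ and $x_0$ at $1$. Otherwise the component is infinite and locally finite. It then contains a ray, whose edges concatenate to a path ending at $x_0$.

A point that is $0$-loose but not $k$-loose lies in a $P_k$-class containing an endpoint of one of $\gamma_1,\dots,\gamma_k$. For each $k$, such points account for only finitely many letters of $W$. Enumerate the $0$-loose letters of $W$, and for the $i$-th of them use a path as above with $k\leq i$ as large as possible. These paths form a null family, so all $0$-loose letters may be deleted.

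In each $P$-class that contains a letter of $W$, choose one such letter as a representative, and join the other letters in the class to it by edge paths. These paths also form a null family. Indeed, only finitely many classes involve a letter or an edge not contained in a given neighborhood, and each class accounts for finitely many letters. So we may assume that every letter is a representative. Now $\lambda_W$ factors through a shrinking wedge with one circle for each representative. It is null-homotopic there, because every $W_\Phi$ is trivial.
\end{proof}

\begin{lemma}\label{nec}
If $[W]=1$, then $W$ is $P$-trivial for some $P$.
\end{lemma}

\begin{proof}
Assume that no letter $x_i$ of $W$ is $x_0$. Let $f:I^2\to\Sigma X$ equal $\lambda_W$ on the bottom edge and $\x$ on the other edges. Cover the closed subset $K=\tau^{-1}(1/2)$ of $O$ by countably many nonempty compact convex sets $Q_j\subseteq\tau^{-1}(1/3,2/3)$ that form a locally finite family in $O$, and choose $p_j\in Q_j$. Let $m_i\in K$ be the midpoint of the interval of the letter $x_i$, and choose $j(i)$ with $m_i\in Q_{j(i)}$. Let $P$ consist of
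\begin{itemize}
\item a path in $\xi(Q_j\cup Q_k)$ from $\xi(p_j)$ to $\xi(p_k)$ whenever $Q_j\cap Q_k\neq\emptyset$, and
\item a path in $\xi(Q_{j(i)})$ from $x_i=\xi(m_i)$ to $\xi(p_{j(i)})$ for each $i$.
\end{itemize}
Each $Q_j$ meets finitely many $Q_k$. It also contains only finitely many $m_i$, since these do not accumulate in $O$. So $P$ is null by Remark \ref{compact}.

Fix a finite set $\Phi$ of $P$-classes. For $c\in\Phi$, let $R_c$ be the union of the finitely many $Q_j$ with $\xi(p_j)\in c$. Let $R$ be the union of the remaining $Q_j$. The sets $R_c$ and $R$ are pairwise disjoint, and $R$ is closed in $O$. Choose disjoint compact neighborhoods $M_c\subseteq O\setminus R$ of the sets $R_c$. Their frontiers in $I^2$ miss $K$, so $|\tau-1/2|>\delta$ on these frontiers for some $0<\delta<1/6$.

Define $g:I^2\to\bigvee_{c\in\Phi}S^1$ as follows. A point $p\in M_c$ with $|\tau(p)-1/2|\leq\delta$ goes to the point of the $c$-th circle $I/\partial I$ with parameter $(\tau(p)-1/2+\delta)/2\delta$. All other points go to the basepoint. This map is continuous. The part of the interval of $x_i$ on which $|\tau-1/2|\leq\delta$ is connected and misses the frontiers. It therefore lies in $M_c$ if $x_i\in c$ and misses $M_c$ otherwise. Thus $g|_{\partial I^2}$ represents $W_\Phi$, and $W_\Phi=1$.
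\end{proof}

\begin{theorem}\label{words}
The assignment $W\mapsto[W]$ induces an isomorphism $\varinjlim_PE_P\to G$. The group $G$ is locally free and is a direct limit of finitely generated free groups and earring groups.
\end{theorem}

\begin{proof}
The first statement combines the three lemmas. For a null subset $C\subseteq X$, let $E_{C,P}\leq E_P$ consist of the images of the words with letters in $C$. This is the fundamental group of a shrinking wedge of circles indexed by the $P$-classes that meet $C$. The letters of any word form a null set, so $G=\varinjlim_{(C,P)}E_{C,P}$.

Let $H\leq G$ be generated by the classes of finitely many words, and let $H_P\leq E_P$ be generated by the same words. Each $H_P$ is free by Lemma \ref{EP}. Choose $P_0$ for which its rank is least. By the Hopf property, $H_P\to H$ is an isomorphism for all $P\supseteq P_0$.
\end{proof}

\section{Prefix-closed subgroups are locally free factors}

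\begin{definition}
The \textit{prefixes} of a word $W$ indexed by $L$ are $W$ itself and the subwords indexed by $\{i\mid i<j\}$ or $\{i\mid i\leq j\}$ for some $j\in L$. Given $A\leq G$, we call $W$ an \textit{$A$-word} if the classes of all its prefixes lie in $A$. The subgroup $A$ is \textit{prefix-closed} if each of its elements is represented by an $A$-word.
\end{definition}

Concatenations and inverses of $A$-words are $A$-words. So are the pieces obtained by cutting an $A$-word immediately before or after finitely many of its letters. It follows that any family of prefix-closed subgroups generates a prefix-closed subgroup. A word has countably many prefixes, so every countable subset of $G$ lies in a countable prefix-closed subgroup.

\begin{proposition}\label{factor}
If $A$ is prefix-closed and $H\leq G$ is finitely generated, then $A\cap H$ is a free factor of $H$.
\end{proposition}

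\begin{proof}
Take $H_P$ and $P\supseteq P_0$ as in the proof of Theorem \ref{words}, and let $A_P\leq E_P$ be the group of images of $A$-words. We first show that $K=A_P\cap H_P$ is a free factor of $H_P$.

Choose $\Phi$ such that $H_P\to F(\Phi)$ is injective, and write $E_P=F(\Phi)\ast E'$ as in Lemma \ref{EP}. Let $\mct$ be the Bass--Serre tree with vertices $gE'$ and an edge $(g,c)$ from $gE'$ to $gcE'$ for each $g\in E_P$ and $c\in\Phi$. Vertex stabilizers map trivially to $F(\Phi)$, so $H_P$ acts freely on $\mct$.

Let $\mct_A$ consist of the vertices $aE'$ with $a\in A_P$ and the edges $(a,c)$ with $a,ac\in A_P$. It is $A_P$-invariant. It is connected, because the letters of an $A$-word that lie in $\bigcup\Phi$ trace out a path in $\mct_A$. If $h\in H_P$ carries an edge $(a,c)$ of $\mct_A$ to an edge $(ha,c)$ of $\mct_A$, then $h\in K$. Thus $K\backslash\mct_A\to H_P\backslash\mct$ is injective on edges. Such a map of connected graphs is an identification of vertices followed by the inclusion of a subgraph. It therefore embeds the fundamental group $K$ as a free factor of $H_P$.

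As $P$ increases, the images of the groups $A_P\cap H_P$ form a directed family of free factors of $H$. Their union is $A\cap H$ by Theorem \ref{words}. A member of largest rank contains all the others, and so equals $A\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Combine Theorem \ref{words} with Proposition \ref{factor}, taking for $A$ a countable prefix-closed subgroup that contains the given set.
\end{proof}

\begin{corollary}\label{relfree}
Let $A$ be prefix-closed.
\begin{enumerate}
\item For each finite $S\subseteq G$, there is a finite $Z\subseteq G$ with $\gen{A,S}=A\ast F(Z)$.
\item The map $A^{\ab}\to G^{\ab}$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For finitely generated $A_0\leq A$, write $H=\gen{A_0,S}=(A\cap H)\ast F(Z)$. Choose $A_0$ so that $|Z|$ is least. If $A_0\leq A_1\leq A$ with $A_1$ finitely generated and $H_1=\gen{A_1,S}$, then $(A\cap H_1)\ast F(Z)\to H_1$ is onto. By minimality, the rank of its domain is at most that of $H_1$, so it is an isomorphism. Now take the union over all $A_1$.

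(2) If $a\in A$ is a product of commutators in a finitely generated $H\leq G$, apply a retraction $H\to A\cap H$.
\end{proof}

\section{Solving systems of equations in $\pi_1(\Sigma X,\x)$}

Until Example \ref{counter}, we fix a neighborhood base $X=U_0\supseteq U_1\supseteq\cdots$ at $x_0$. Let $G_n$ be the group of classes of words with letters in $U_n$. By Lemma \ref{onto}, this is the image of $\pi_1(\Sigma U_n,\x)$, so $\sigma(X)=|\bigcap_nG_n|$. Put $T_{<n}=\bigcup_{k<n}T_k$ and $T=\bigcup_kT_k$. For $t\in T_n$, choose $\bar t\in t\cap U_n$, and identify $t$ with $[\bar t\,]\in G$.

\subsection{The subgroups $G_n$}

\begin{lemma}\label{split}
We have $G=F(T_{<n})\ast G_n$. Let $r_n:G\to G_n$ be the retraction that kills $T_{<n}$. If $A$ is prefix-closed and contains $T$, then $A=F(T_{<n})\ast(A\cap G_n)$ and $r_n(A)=A\cap G_n$. Moreover, each element of $A\cap G_n$ is represented by an $A$-word with letters in $U_n$. In particular, $A\cap G_n$ is prefix-closed.
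\end{lemma}

\begin{proof}
A word has finitely many letters outside $U_n$. Each of them can be moved into $U_n$ or to a point $\bar t$ with $t\in T_{<n}$. This puts the word in the form $W_0\bar t_1^{\pm1}W_1\cdots\bar t_k^{\pm1}W_k$, where the $W_i$ have letters in $U_n$. So $T_{<n}$ and $G_n$ generate $G$. For any $P$ and any $t\in T_{<n}$, only finitely many paths of $P$ meet $t$, so $\bar t$ lies in a $P$-class contained in $t$. By Lemma \ref{EP}(1), an alternating product of nontrivial elements of $F(T_{<n})$ and $G_n$ is nontrivial in every $E_P$, and hence in $G$.

If we start from an $A$-word, then each $W_i$ is an $A$-word, and $r_n$ sends its class to $[W_0\cdots W_k]$. The remaining statements follow.
\end{proof}

\begin{remark}[Higman's construction]\label{nest}
Let $Z_1,Z_2,\dots$ be disjoint finite sets of symbols. For $z\in Z_m$, let $v_z$ be a finite concatenation of words with letters in $U_m$ and symbols from $Z_{m+1}^{\pm1}$. Substitute $v_{z'}^{\pm1}$ for each symbol $z'^{\pm1}$ in $v_z$, and repeat indefinitely. The letters introduced at finite stages inherit a linear order. They form a null family, since finitely many words are inserted at each stage and those inserted at level $n$ lie in $U_n$. We obtain words $Y_z$, with letters in $U_m$ for $z\in Z_m$, such that $Y_z$ is the result of replacing each symbol $z'$ in $v_z$ by $Y_{z'}$.
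\end{remark}

The next lemma is a form of slenderness; compare \cite{Higman,Eda}.

\begin{lemma}\label{slender}
Every homomorphism $\phi$ from $G$ to a free abelian group kills some $G_n$.
\end{lemma}

\begin{proof}
Suppose that $g_m\in G_m$ and $\phi(g_m)\neq0$ for all $m\geq1$. Let $\|\cdot\|$ be the $\ell^1$-norm for some basis, and put $k_m=\|\phi(g_m)\|+2$. Remark \ref{nest} gives elements with $b_m=g_mb_{m+1}^{k_m}$. If $\phi(b_{m+1})\neq0$, then $\|\phi(b_m)\|\geq2\|\phi(b_{m+1})\|$. Hence $\phi(b_m)=0$ for some $m$, and then $\phi(b_{m+1})=0$ too. This gives $\phi(g_m)=0$, a contradiction.
\end{proof}

For Hausdorff spaces, the following case is treated in \cite{CH}.

\begin{proposition}\label{nohorse}
If $X$ is not a horseshoe space, then $G$ is residually free, $\sigma(X)=1$, and $G$ is determined up to isomorphism by $(|T_n|)_n$.
\end{proposition}

\begin{proof}
For each $n$ there is $j$ such that points of $U_j$ that are joined in $X$ are joined in $U_n$. So two null families of points, whose corresponding members are joined in $X$, are joined by a null family of paths. A path component outside $T$ contains a sequence converging to $x_0$. Joining consecutive terms in this way shows that it contains $x_0$.

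By Remark \ref{move}, every element of $G$ is therefore represented by a word in the points $\bar t$. If such a word has trivial image in every $F(T_{<n})$, then it is $\emptyset$-trivial. Thus the projections that kill the groups $G_n$ embed $G$ in $\varprojlim F(T_{<n})$. The image consists of the elements given by words over $T$ with finitely many letters from each $T_n$.
\end{proof}

\subsection{Horseshoes}

\begin{lemma}\label{markers}
If $X$ is a horseshoe space, then $x_0$ has a neighborhood $U_*$ with the following property. Every neighborhood $V$ of $x_0$ contains points $y\in U_*$ and $y'$, joined by a path in $X$, such that the path component of $y$ in $U_*$ omits $y'$ and misses some neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Say that a set \textit{accumulates} if it meets every neighborhood of $x_0$. Let $U$ be as in the definition of a horseshoe space. If no path component of $U$ accumulates except that of $x_0$, take $U_*=U$.

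Otherwise, let $C_0$ be an accumulating path component of $U$ with $x_0\notin C_0$. There is no infinite chain $C_0\supseteq C_1\supseteq\cdots$ in which $C_j$ is a path component of $U\cap U_j$, since such a chain would give a path in $U$ from $C_0$ to $x_0$. So for some $j$ there is an accumulating path component $C$ of $U\cap U_j$ that contains no accumulating path component of $U_*=U\cap U_{j+1}$. Choose $y\in C\cap V\cap U_*$, and then choose $y'\in C\cap V$ outside the path component of $y$ in $U_*$.
\end{proof}

After passing to a subsequence of the base (keeping $U_0$), we obtain for each $m\geq1$ points $y_m,y_m'\in U_m$ and a path component $S_m$ of $U_*$ such that
\[[y_m]=[y_m'],\qquad y_m\in S_m,\qquad y_m'\notin S_m,\qquad S_m\cap U_{m+1}=\emptyset.\]
We call such a base \textit{adapted}. Given bases for two horseshoe spaces, the same subsequence can be used for both, so a common profile can be realized by adapted bases.

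\begin{remark}\label{chi}
The sets $S_m$ are disjoint, and a word has finitely many letters in each of them. Given $P$, only finitely many of its paths leave $U_*$. So for all large $m$, the set $S_m$ is a union of $P$-classes. By Theorem \ref{words}, the exponent sums of the letters in the sets $S_m$ define a homomorphism
\[\chi:G\to\bbz^{\bbn}\big/\textstyle\bigoplus_{\bbn}\bbz.\]
It kills $T$, and the words $\prod_my_m^{a_m}$ show that it is onto.
\end{remark}

We will insert words that are trivial in $G$ but hard to cancel in $E_P$. The required estimate is a small cancellation argument.

Let $\Pi=\gen e\ast E'$, where $e$ has infinite order. Let $A'\leq E'$ and $u\in E'\setminus A'$. For $g\in\Pi$, let $\nu(g)$ be the number of syllables in the normal form of $g$ that lie in $E'\setminus A'$. Note that $\nu(gh)\leq\nu(g)+\nu(h)$. Given a finite set $Z$, define the \textit{weight} of an expression $g_0z_1^{\epsilon_1}g_1\cdots z_k^{\epsilon_k}g_k$ in $\Pi\ast F(Z)$ to be $2k+\sum_i\nu(g_i)$.

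\begin{lemma}\label{cancel}
Let $N\geq2$, choose distinct nonnegative multiples $j_z$ of $N$ for $z\in Z$, and put
\[s_z=e^{j_z+1}\,u\,e^{j_z+2}\,u\cdots u\,e^{j_z+N}.\]
If a nontrivial element of $\Pi\ast F(Z)$ has an expression of weight less than $N$, then its value in $\Pi$ under $z\mapsto s_z$ is nontrivial.
\end{lemma}

\begin{proof}
Reducing an expression does not increase its weight. So if the lemma fails, there is a reduced expression of weight less than $N$, with $k\geq1$, such that $g_0s_{z_1}^{\epsilon_1}g_1\cdots s_{z_k}^{\epsilon_k}g_k=1$. Choose one with $k$ least.

The Bass--Serre tree of $\Pi$ has an edge $p$ joining $p\gen e$ to $pE'$ for each $p\in\Pi$. If $g$ has normal form $t_1\cdots t_r$, then the edges $p,pt_1,\dots,pg$ form a segment. Label its interior vertices $t_1,\dots,t_r$. Up to inversion, a label depends only on the two adjacent edges. Our relation gives a closed chain of segments $\beta_0,\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$, where $\beta_i$ comes from $g_i$ and $\alpha_i$ from $s_{z_i}^{\epsilon_i}$, and consecutive segments share an end edge. Since we are in a tree, the $2N$ edges of $\alpha_1$ are covered by the other segments.

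The labels on $\alpha_1$ alternate between powers of $e$ and $u^{\pm1}$. Hence $\alpha_1\cap\beta_i$ has at most $2\nu(g_i)+2$ edges. Suppose that $\alpha_1\cap\alpha_j$ has at least three edges for some $j>1$. Then it has an interior vertex labelled by a power of $e$. The absolute value of this exponent occurs only once among all the $s_z$. So $z_j=z_1$, and $\alpha_j$ and $\alpha_1$ are the same translate of the segment from $1$ to $s_{z_1}$. If $\epsilon_j=\epsilon_1$, then $s_{z_1}^{\epsilon_1}g_1\cdots g_{j-1}=1$. If $\epsilon_j=-\epsilon_1$, then $g_1s_{z_2}^{\epsilon_2}\cdots g_{j-1}=1$. Either equation contradicts the minimality of $k$, except for the second one when $j=2$, which contradicts reducedness. Therefore
\[2N\leq\sum_{i=0}^k\big(2\nu(g_i)+2\big)+2(k-1),\]
which says that the weight is at least $N$.
\end{proof}

The following proposition solves a system of equations without introducing any new relations.

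\begin{proposition}\label{solve}
Let $X$ be a horseshoe space with an adapted base. Let $A\subsetneq B$ be prefix-closed subgroups that contain $T$ and all $[y_m]$, with $B$ generated by $A$ and countably many elements. Let $Z_1,Z_2,\dots$ be finite sets, and let
\[h_m:B\ast F(Z_m)\to B\ast F(Z_{m+1})\]
be injective homomorphisms that fix $B$ pointwise and satisfy $h_m(Z_m)\subseteq(B\cap G_m)\ast F(Z_{m+1})$. Then there are injective homomorphisms $\phi_m:B\ast F(Z_m)\to G$ that fix $B$ pointwise, such that $\phi_{m+1}h_m=\phi_m$, $\phi_m(Z_m)\subseteq G_m$, and the union of their images is prefix-closed.
\end{proposition}

\begin{proof}
We regard the $Z_m$ as disjoint sets of symbols. Choose words $D_1,D_2,\dots$ whose classes generate $B$ together with $A$. Since $B=\gen{T,B\cap G_{m+1}}$ and $T\subseteq A\neq B$, Lemma \ref{split} provides a $B$-word $u_m$ with letters in $U_{m+1}$ such that $[u_m]\notin A$. For $z\in Z_m$, write $h_m(z)$ as a finite concatenation $w_z$ of $B$-words with letters in $U_m$ and symbols from $Z_{m+1}^{\pm1}$.

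For integers $N_m$ to be chosen shortly, take distinct nonnegative multiples $j_z$ of $N_m$ for $z\in Z_m$, and set
\[s_z=y_m^{j_z+1}\,u_m\,y_m^{j_z+2}\,u_m\cdots u_m\,y_m^{j_z+N_m}.\]
Let $s_z'$ be the same word with the displayed letters $y_m$ replaced by $y_m'$. Both are $B$-words, and $[s_z]=[s_z']$. Apply Remark \ref{nest} to $v_z=s_z(s_z')^{-1}w_z$, and define $\phi_m(z)=[Y_z]$. Then $\phi_{m+1}h_m=\phi_m$ and $\phi_m(Z_m)\subseteq G_m$.

Let $C$ be the union of the images. Each letter of $Y_z$ belongs to a $B$-word inserted at a finite stage. So every prefix of $Y_z$ is a finite concatenation of $B$-words and words $Y_{z'}^{\pm1}$. Thus each $Y_z$ is a $C$-word, and $C$ is prefix-closed.

We now choose the $N_m$. For $z\in Z_1\cup\dots\cup Z_m$, carry out the substitutions defining $Y_z$ through level $m$. This exhibits $Y_z$ as a finite concatenation of words $s_{z'}^{\pm1}$ with $z'\in Z_m$ and of other words. The words $s'_{z'}$ with $z'\in Z_m$ and $Y_{z''}$ with $z''\in Z_{m+1}$ have no letters in $S_m$. Hence the number of the factors $s_{z'}^{\pm1}$, and the number of letters in $S_m$ outside these factors, depend only on the choices made at levels below $m$. We may therefore recursively choose $K_m\geq1$ that bounds the sum of these two numbers for all such $z$, and that also bounds the number of letters in $S_m$ of each of $D_1,\dots,D_m$. Put $N_m=5mK_m$.

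It remains to prove injectivity. Let $1\neq\omega\in B\ast F(Z_n)$. Represent $\phi_n(\omega)$ by the word $V$ obtained by writing $\omega$ as a product of $\ell$ factors, each an element of $A$, some $[D_j]^{\pm1}$, or a symbol $z^{\pm1}$, and replacing these by $A$-words, $D_j^{\pm1}$, and $Y_z^{\pm1}$. By Theorem \ref{words}, it suffices to show that $V$ is not $P$-trivial for any $P$.

Fix $P$. Choose $m$ larger than $n$, $\ell$, and the indices $j$ just used, and so large that $y_m$ lies in a $P$-class $e\subseteq S_m$. By Lemma \ref{EP}, $E_P=\gen e\ast E'$. Let $A'$ consist of the elements of $E'$ whose images in $G$ lie in $A$. Then $u_m$ gives an element of $E'\setminus A'$, so Lemma \ref{cancel} applies to the words $s_z$, $z\in Z_m$. Cutting a word at its letters in $e$ shows that $\nu=0$ on $A$-words, and that $\nu\leq d+1$ on a word with $d$ letters in $S_m$.

Expand $V$ until the words $Y_z$ with $z\in Z_m$ appear, and replace each of them by the symbol $z$. The result is an element $\Omega\in E_P\ast F(Z_m)$. Its image in $G\ast F(Z_m)$ is $h_{m-1}\cdots h_n(\omega)\neq1$, so $\Omega\neq1$. Write $Y_z=s_zR_z$ for $z\in Z_m$. Let $\Omega'\neq1$ be the image of $\Omega$ under the automorphism that fixes $E_P$ and sends $z$ to $zR_z$. The value of $\Omega'$ under $z\mapsto s_z$ is the image of $V$ in $E_P$. Each of the $\ell$ factors of $V$ contributes weight at most $3K_m+1$ to $\Omega'$, for a total of at most $4mK_m<N_m$. By Lemma \ref{cancel}, $V$ is not $P$-trivial.
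\end{proof}

\section{Profiles and small elements determine the group}

For a horseshoe space, let $\kappa(X)$ be the least cardinality of a set $S$ such that $G=\gen{T,S}$. By Remark \ref{chi}, $\kappa(X)\geq\cont$.

\begin{remark}\label{room}
Suppose that $A\supseteq T$ is prefix-closed and is generated by $T$ and fewer than $\kappa(X)$ elements. Then $A_*=\gen{A,[y_1],[y_2],\dots}$ is prefix-closed and proper. So any given element of $G$ lies in a prefix-closed subgroup $B\supsetneq A_*$ that is countably generated over $A$. Proposition \ref{solve} applies to the pair $A_*\subsetneq B$.
\end{remark}

\begin{lemma}\label{system}
Let $T\subseteq A\leq B$, where $A$ and $B$ are prefix-closed and $B$ is countably generated over $A$. Then there are finite sets $Z_m\subseteq B\cap G_m$, $m\geq1$, such that
\[\gen{A,Z_m}=A\ast F(Z_m),\qquad Z_m\subseteq\gen{A\cap G_m,Z_{m+1}},\qquad B=\bigcup_m\gen{A,Z_m}.\]
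\end{lemma}

\begin{proof}
Let $b_0,b_1,\dots$ generate $B$ over $A$, and put $Z_0=\emptyset$. Suppose that $Z_m$ has been defined. By Lemma \ref{split}, $B\cap G_m=\gen{T_m,B\cap G_{m+1}}$ and $B=\gen{T,B\cap G_{m+1}}$. So there is a finite $S\subseteq B\cap G_{m+1}$ with $Z_m\subseteq\gen{T_m,S}$ and $b_m\in\gen{T,S}$. Use Corollary \ref{relfree} to write
\[\gen{A\cap G_{m+1},S}=(A\cap G_{m+1})\ast F(Z_{m+1}).\]
Taking the free product with $F(T_{<m+1})$ gives $\gen{A,Z_{m+1}}=A\ast F(Z_{m+1})$.
\end{proof}

\begin{theorem}\label{iso}
If $X$ and $X'$ are horseshoe spaces with a profile in common and $\kappa(X)=\kappa(X')$, then $G\cong G'$, where $G'=\pi_1(\Sigma X')$.
\end{theorem}

\begin{proof}
Choose adapted bases with $|T_n|=|T_n'|$ for all $n$, and put $\kappa=\kappa(X)$. Call an isomorphism $\theta:A\to A'$ \textit{admissible} if $A\supseteq T$ and $A'\supseteq T'$ are prefix-closed and $\theta(A\cap G_n)=A'\cap G_n'$ for all $n$. Bijections $T_n\to T_n'$ give an admissible isomorphism $F(T)\to F(T')$. The union of a chain of admissible isomorphisms is admissible.

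Suppose that $\theta:A\to A'$ is admissible, and that $A$ and $A'$ are generated over $T$ and $T'$ by fewer than $\kappa$ elements. Given $g\in G$ and $g'\in G'$, we extend $\theta$ to an admissible $\theta_1:C\to C'$ with $g\in C$ and $g'\in C'$, adding only countably many generators on each side.

Choose $B\ni g$ and $B'\ni g'$ as in Remark \ref{room}, and choose $Z_m\subseteq B$ and $Z_m'\subseteq B'$ as in Lemma \ref{system}. Transport the inclusions $A\ast F(Z_m)\to A\ast F(Z_{m+1})$ by $\theta$ to injections $A'\ast F(Z_m)\to A'\ast F(Z_{m+1})$. Extend these by the identity on $B'$ to maps
\[B'\ast F(Z_m)\to B'\ast F(Z_{m+1}).\]
Since $B'\ast F(Z)=B'\ast_{A'}(A'\ast F(Z))$, the normal form theorem for amalgams shows that the extensions are injective. By admissibility, they send $Z_m$ into $(B'\cap G_m')\ast F(Z_{m+1})$. Proposition \ref{solve} now gives compatible embeddings $\phi_m':B'\ast F(Z_m)\to G'$. Symmetrically, we obtain compatible embeddings $\phi_m:B\ast F(Z_m')\to G$.

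The unions of the images are prefix-closed, and they are the increasing unions
\[C=\bigcup_mA\ast F(Z_m)\ast F(\phi_mZ_m'),\qquad C'=\bigcup_mA'\ast F(\phi_m'Z_m)\ast F(Z_m').\]
Map the $m$-th term of $C$ isomorphically to the $m$-th term of $C'$, using $\theta$ on $A$, $\phi_m'$ on $Z_m$, and $\phi_m^{-1}$ on $\phi_mZ_m'$. By construction, these maps are compatible, so they define an isomorphism $\theta_1:C\to C'$. For $n\geq1$, the group $C$ is generated by $A$ and the sets $Z_m$ and $\phi_mZ_m'$ with $m\geq n$. Applying $r_n$ shows that $C\cap G_n$ is generated by $A\cap G_n$ and these same sets. The analogous statement holds for $C'$, so $\theta_1$ is admissible.

Finally, enumerate generators of $G$ over $T$ and of $G'$ over $T'$ in order type $\kappa$. Apply the extension step to each pair in turn, taking unions at limit stages. At stage $\alpha<\kappa$ we have used at most $|\alpha|+\aleph_0<\kappa$ generators, so the recursion continues. Its union is an isomorphism $G\to G'$.
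\end{proof}

To finish, we identify $\kappa(X)$ with $\sigma(X)$ and with an invariant of the abstract group. Let $R(G)$ be the intersection of the kernels of all homomorphisms $G^{\ab}\to\bbz$.

\begin{lemma}\label{card}
If $X$ is a horseshoe space, then $\sigma(X)=\kappa(X)=|R(G)|$, and $\mathbb Q$ embeds in $G$.
\end{lemma}

\begin{proof}
Use an adapted base, and let $G=\gen{T,S}$ with $|S|=\kappa=\kappa(X)$. The subgroup $K$ generated by all the sets $r_n(S)$ has cardinality at most $\kappa$. Each $g\in G$ lies in $\gen{T_{<n},S}$ for some $n$, and then $r_n(g)\in K$. If $g$ is small, then $g=r_n(g)$. If the class of $g$ lies in $R(G)$, then $g$ and $r_n(g)$ have the same class in $G^{\ab}=F(T_{<n})^{\ab}\oplus G_n^{\ab}$. Hence $\sigma(X)\leq\kappa$ and $|R(G)|\leq\kappa$.

Let $M$ be the image in $G^{\ab}$ of the group of small elements. Then $|M|\leq\sigma(X)$, and $M\subseteq R(G)$ by Lemma \ref{slender}. So it suffices to show that $|M|\geq\kappa$. If not, we may choose $A$ and $B$ as in Remark \ref{room} so that the image of $A$ in $G^{\ab}$ contains $M$. Apply Proposition \ref{solve} with $Z_m=\{z_m\}$ and $h_m(z_m)=z_{m+1}$. This gives a small element $g$ of infinite order such that $\gen{B,g}=B\ast\gen g$ is prefix-closed. By Corollary \ref{relfree}(2), the class of $g$ is not in the image of $B$, a contradiction.

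Applying Proposition \ref{solve} to any pair from Remark \ref{room}, with $h_m(z_m)=z_{m+1}^{m+1}$, embeds $\mathbb Q$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $\sigma(X)$ follow from Proposition \ref{nohorse}, Lemma \ref{card}, and the inequality $\kappa(X)\geq\cont$, since there are at most $\cont$ words up to order isomorphism when $|X|\leq\cont$. If $X$ and $X'$ have a profile in common and $\sigma(X)=\sigma(X')$, then both or neither are horseshoe spaces. So $G\cong G'$ by Theorem \ref{iso} or Proposition \ref{nohorse}.

Conversely, suppose that $G\cong G'$, and identify the two groups. A residually free group does not contain $\mathbb Q$, so both or neither of the spaces are horseshoe spaces. Accordingly, $\sigma(X)$ and $\sigma(X')$ both equal $|R(G)|$ or both equal $1$.

It remains to find a common profile. Let $K_n$ and $K_n'$ be the kernels of the projections onto $F(T_{<n})^{\ab}$ and $F(T'_{<n})^{\ab}$. By Lemma \ref{slender}, each $K_n$ contains some $K_m'$, and conversely. So there is a chain $G=J_0\supseteq J_1\supseteq\cdots$ with $J_{2i}=K_{n_i}$ and $J_{2i-1}=K'_{m_i}$, where $0=n_0<n_1<\cdots$ and $0<m_1<m_2<\cdots$. Each $G/J_i$ is free abelian. Let $\mu_i$ be the rank of the free abelian group $J_i/J_{i+1}$. Then
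\[\mu_{2i}+\mu_{2i+1}=\big|T_{<n_{i+1}}\setminus T_{<n_i}\big|.\]
Partition this set of path components into two parts of cardinalities $\mu_{2i}$ and $\mu_{2i+1}$. Between $U_{n_i}$ and $U_{n_{i+1}}$, insert the neighborhood obtained by adding to $U_{n_{i+1}}$ all points of $U_{n_i}$ that lie in components of the second part. The resulting base has profile $(\mu_i)_{i\geq0}$. Since $\mu_0=|T'_{<m_1}|$ and $\mu_{2i-1}+\mu_{2i}=|T'_{<m_{i+1}}\setminus T'_{<m_i}|$, the same construction shows that $(\mu_i)_{i\geq0}$ is a profile of $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
The space $X$ has profile $(r,0,0,\dots)$. If it is not a horseshoe space, compare it with a discrete space of $r+1$ points. Otherwise, compare it with the disjoint union of $\Gamma$ and $r$ isolated points. This is a horseshoe space with the same profile and with $\sigma=\cont$. Its group is $F_r\ast\pi_1(\Sigma\Gamma)$ by Lemma \ref{split}, since $\Gamma$ is a retract.

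For the last statement, a separable metrizable space has cardinality at most $\cont$. A path-connected first countable space fails to be a horseshoe space exactly when, for each neighborhood $U$ of $x_0$, the path component of $x_0$ in $U$ is a neighborhood of $x_0$.
\end{proof}

We close by showing that the classification fails without first countability.

\begin{example}\label{counter}
Let $Y$ be the unreduced cone over a convergent sequence, based at the limit point in the base of the cone. This is a path-connected compact metric horseshoe space, so $\pi_1(\Sigma Y)\cong\pi_1(\ha)$. Let $X=\bigvee_{k\in\bbn}Y_k$ be a wedge of copies of $Y$ with the weak topology. Then $X$ is a path-connected Hausdorff horseshoe space of cardinality $\cont$. Every element of $G$ is small by Remark \ref{move}, and $G$ retracts onto $\pi_1(\Sigma Y)$, so $\sigma(X)=\cont$. Nevertheless, $G\not\cong\pi_1(\ha)$.

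Indeed, every element of $\pi_1(\Sigma Y)$ is small. So by Remark \ref{nest}, every system $g_m=a_mg_{m+1}^2$, $m\in\bbn$, with given coefficients $a_m$ has a solution in that group. On the other hand, the letters of a word in $X$ lie in finitely many summands. The retractions $X\to Y_k$, followed by $\chi$, therefore give a homomorphism $G\to\bigoplus_kQ$, where $Q=\bbz^{\bbn}/\bigoplus_{\bbn}\bbz$. Choose $a_m\in\pi_1(\Sigma Y_m)$ with $\chi(a_m)$ equal to the class $\mathbf 1$ of $(1,1,\dots)$. If the system had a solution in $G$, then for every $m$ the $m$-th coordinate of the image of $g_1$ would have the form $2^{m-1}(\mathbf 1+2b)$ with $b\in Q$. All these coordinates are nonzero, which is impossible in a direct sum.
\end{example}

\begin{thebibliography}{99}

\bibitem{BG} J. Brazas, P. Gillespie, \textit{Fundamental groups of reduced suspensions are locally free}, arXiv:2211.10499.

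\bibitem{CHM} G.R. Conner, W. Hojka, M. Meilstrup, \textit{Archipelago groups}, Proc. Amer. Math. Soc. 143 (2015), 4973--4988.

\bibitem{Corson1} S.M. Corson, \textit{The Griffiths double cone group is isomorphic to the triple}, arXiv:2012.06794.

\bibitem{Corson2} S.M. Corson, \textit{The nonabelian product modulo sum}, arXiv:2206.02682.

\bibitem{Corson3} S.M. Corson, \textit{The double cone group is isomorphic to the archipelago group}, arXiv:2509.11744.

\bibitem{CH} S.M. Corson, W. Hojka, \textit{The fundamental group of reduced suspensions}, arXiv:1712.08284.

\bibitem{deSmit} B. de Smit, \textit{The fundamental group of the Hawaiian earring is not free}, Internat. J. Algebra Comput. 2 (1992), 33--37.

\bibitem{Eda} K. Eda, \textit{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem{Higman} G. Higman, \textit{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

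\bibitem{Hojka} W. Hojka, \textit{The harmonic archipelago as a universal locally free group}, J. Algebra 437 (2015), 44--51.

\bibitem{MM} J.W. Morgan, I. Morrison, \textit{A van Kampen theorem for weak joins}, Proc. London Math. Soc. (3) 53 (1986), 562--576.

\bibitem{Serre} J.-P. Serre, \textit{Trees}, Springer-Verlag, 1980.

\end{thebibliography}

\end{document}
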